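# Successive minimum spanning trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $K_n$ independent random weights, and repeatedly remove a minimum spanning tree. Janson and Sorkin proved that the weight of the $k$th tree converges in probability to a constant $\gamma_k$. We give a short, elementary proof. Removing the minimum spanning forest never increases the difference between two nested graphs, and the operation is uniformly close to a local rule. Hence its iterates are also close to local rules. A further short argument improves the known estimate $|\gamma_k-2k|<2\sqrt k$ to $2k-1-\pi^2/3\le\gamma_k\le 2k$.

## 1. Introduction

We consider three random weighted graphs on $n\ge 2$ vertices. In each, different pairs of vertices are independent.

- **Uniform model:** each pair has one edge, with weight uniform on $[0,1]$.
- **Exponential model:** each pair has one edge, with exponential weight of mean $1$.
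- **Poisson model:** each pair has infinitely many parallel edges, whose weights form a Poisson process of rate $1$ on $(0,\infty)$.

Let $T_1$ be the minimum spanning tree. Let $T_k$ be the minimum spanning tree of the graph left after deleting the edges of $T_1,\dots,T_{k-1}$. Write $w(T_k)$ for its weight, with $w(T_k)=\infty$ if it does not exist.

**Theorem 1** (Janson and Sorkin [8, Theorems 1.1–1.3]). *For every $k\ge1$ there is a finite constant $\gamma_k$ such that, in all three models, $w(T_k)\to\gamma_k$ in probability as $n\to\infty$. In the Poisson model, also $\mathbb E\,w(T_k)\to\gamma_k$.*

### Previous work

Frieze [5] proved the case $k=1$, with $\gamma_1=\zeta(3)$. Aldous and Steele [1] treat that case by local convergence. Minimising the total weight of $k$ disjoint trees is a different problem, studied in [6, 10].

For $k\ge2$, the only proof of Theorem 1 that I know is the one in [8]. It first proves, by induction on $k$, a structure theorem for the giant component of the $k$th forest in Kruskal's algorithm. Each step uses a coupling with an inhomogeneous random graph, a multitype branching process and its integral operator, and the giant-component and stability theorems of Bollobás, Janson and Riordan [3].

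Writing $\Gamma_k=\gamma_1+\dots+\gamma_k$, Janson and Sorkin also proved
$$k^2\le\Gamma_k\le k^2+k,\qquad 2k-2\sqrt k<\gamma_k<2k+2\sqrt k. \tag{1}$$

### What is new

Sections 2 and 3 prove Theorem 1 without any information about giant components. The dependence between successive trees is handled by three deterministic lemmas. Beyond Kruskal's algorithm and basic probability, we use only the fact that bounded-radius neighbourhoods in a sparse random graph look like Poisson Galton–Watson trees. We recall its short proof.

Section 4 is not needed for Theorem 1. It proves the following strengthening of (1).

**Theorem 2.** *For every $k\ge1$,*
$$k^2\le\Gamma_k\le k^2+\frac{\pi^2}{3},\qquad 2k-1-\frac{\pi^2}{3}\le\gamma_k\le 2k.$$

The bounds $\gamma_k\le 2k$ and $\Gamma_k\le k^2+O(1)$ are parts of Conjectures 3.5 and 11.1 of [8]. We do not reprove the separate structure theorem of [8], or settle its conjecture that $\gamma_k=2k-1+o(1)$.

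### Borrowed ideas

Writing the weight of a tree as an integral of component counts is standard [2]. Truncating the exploration of components is used in [4] to estimate the weight of a single tree. The stability in Lemma 3 is familiar in dynamic graph algorithms; see, for example, [9, Appendix B]. Its monotonicity part appears in [8], as does the use of consecutive time windows. All of these ingredients are proved below.

## 2. Three deterministic lemmas

In this section a *graph* is a finite loopless multigraph on a fixed set of $n$ vertices, with a linear order on its edges. Subgraphs keep all the vertices and inherit the order. Write $|G|$ for the number of edges, $\kappa(G)$ for the number of components, and $G_{<e}$ for the subgraph of edges preceding $e$.

Kruskal's algorithm *accepts* $e$ if its ends lie in different components of $G_{<e}$, and *rejects* it otherwise. The accepted edges form a spanning forest with $n-\kappa(G)$ edges. If the edges are ordered by weight, this is the minimum spanning forest.

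Let $RG$ be the graph of rejected edges, so that
$$|RG|=|G|-n+\kappa(G). \tag{2}$$
Write $R^k$ for the $k$th iterate of $R$, with $R^0G=G$.

**Lemma 3 (stability).** *If $G\subseteq H$, then for all $k\ge0$,*
$$R^kG\subseteq R^kH\qquad\text{and}\qquad |R^kH|-|R^kG|\le |H|-|G|.$$

*Proof.* It suffices to treat $k=1$. A path of earlier edges joining the ends of $e$ in $G$ is also such a path in $H$. This gives the inclusion. The inequality follows from (2), since $\kappa(H)\le\kappa(G)$. ∎

Fix an integer $L\ge2$. The *local rule* accepts $e$ if its ends lie in different components of $G_{<e}$ and at least one of these two components has fewer than $L$ vertices. Let $R_LG$ be the graph of edges that the local rule does not accept.

To apply the rule to $e$, explore $G_{<e}$ from each end of $e$, stopping if $L$ vertices are found. This inspects only the ordered graph within distance $L$ of $e$. Deleting edges cannot decrease distances. So, by induction, whether $e\in R_L^kG$ is determined by the ordered graph $G$ within distance $kL$ of $e$.

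**Lemma 4 (local approximation).** *For every graph $G$ and all $k\ge0$,*
$$R^kG\subseteq R_L^kG\qquad\text{and}\qquad |R_L^kG|-|R^kG|\le kn/L.$$

*Proof.* The case $k=0$ is trivial. For $k=1$ the inclusion is clear. Insert the edges of $G$ in order, and follow the quantity
$$\sum_{\text{components }C}\min\{|V(C)|,L\}.$$
It starts at $n$, stays nonnegative and never increases. Each edge of $R_LG\setminus RG$ merges two components with at least $L$ vertices each, and so lowers the quantity by $L$. There are therefore at most $n/L$ such edges.

For the induction step, put $A=R^{k-1}G$ and $B=R_L^{k-1}G$, so that $A\subseteq B$. Lemma 3 and the case $k=1$ give $RA\subseteq RB\subseteq R_LB$ and
$$|R_LB|-|RA|\le \frac nL+|RB|-|RA|\le\frac nL+|B|-|A|\le\frac{kn}L.\qquad ∎$$

**Lemma 5 (windows).** *Split the edges of $G$ into consecutive, possibly empty, blocks $H_1,\dots,H_k$. Then*
$$\kappa(R^{k-1}G)-1\le\sum_{i=1}^k\bigl(\kappa(H_i)-1\bigr).$$

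*Proof.* Suppose first that every $H_i$ is connected. Then all edges after $H_1$ are rejected, so $RG\supseteq H_2\cup\dots\cup H_k$. Repeating the argument gives $R^{k-1}G\supseteq H_k$, so $R^{k-1}G$ is connected.

In general, make each block $H_i$ connected by inserting $\kappa(H_i)-1$ new edges into it. (Parallel edges are allowed.) For the resulting graph $G'$, we have just seen that $R^{k-1}G'$ is connected. By Lemma 3, $R^{k-1}G$ is obtained from $R^{k-1}G'$ by deleting at most $\sum_i(\kappa(H_i)-1)$ edges. Each deletion creates at most one new component. ∎

## 3. Proof of Theorem 1

We treat the uniform and Poisson models together, and deduce the exponential case at the end.

Say that an edge of weight $x$ arrives at *time* $nx$. Time runs over $I_n=[0,n]$ in the uniform model, and over $I_n=[0,\infty)$ in the Poisson model. Let $G_t$ be the graph of edges that have arrived by time $t$, in order of arrival. Using (2), define
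$$D_k(t):=\kappa(R^{k-1}G_t)-1=n-1-|R^{k-1}G_t|+|R^kG_t|. \tag{3}$$

Kruskal's decision about an edge depends only on earlier edges, so the graphs $R^jG_t$ grow with $t$. Suppose that $D_k$ reaches $0$, that is, $R^{k-1}G_t$ becomes connected. Then so do its supergraphs $R^jG_t$ for $j<k-1$, and $T_1,\dots,T_k$ all exist. The edges of $T_k$ that have arrived by time $t$ are those of $R^{k-1}G_t\setminus R^kG_t$. Thus $D_k(t)$ counts the edges of $T_k$ arriving after time $t$, and
$$w(T_k)=\int_{I_n}\frac{D_k(t)}n\,dt. \tag{4}$$
We show that the integrand is dominated in mean and that it converges.

### Step 1: domination

We claim that
$$\mathbb E\,D_k(t)\le kn\,e^{-t/(2k)}\qquad(t\in I_n). \tag{5}$$
Split $(0,t]$ into $k$ intervals of length $s=t/k$. By Lemma 5, it suffices to show that the graph $H$ of edges arriving in one interval satisfies $\mathbb E[\kappa(H)-1]\le ne^{-s/2}$.

In a graph with $\kappa$ components, each vertex is separated from at least $\kappa-1$ of the other $n-1$ vertices. So an edge on a uniformly random pair joins two components with probability at least $(\kappa-1)/(n-1)$. Adding such an edge multiplies the expectation of $\kappa-1$ by at most $1-1/(n-1)$.

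In the Poisson model, $H$ consists of $N$ independent uniformly random pairs, where $N$ is Poisson with mean $s(n-1)/2$. Hence
$$\mathbb E[\kappa(H)-1]\le(n-1)\,\mathbb E\Bigl(1-\frac1{n-1}\Bigr)^{N}=(n-1)e^{-s/2}.$$
In the uniform model, pairs are joined in $H$ independently with probability $s/n$. This is at least the corresponding probability $1-e^{-s/n}$ in the Poisson model, so the same bound holds. This proves (5).

### Step 2: convergence at a fixed time

Fix $t\ge0$ and $k\ge0$. We show that there is a constant $m_k(t)$, the same in both models, such that
$$|R^kG_t|/n\to m_k(t)\quad\text{in }L^1. \tag{6}$$

Fix $L$ and put $r=kL+1$. Let $\mathcal T$ be the Galton–Watson tree with Poisson$(t)$ offspring, cut off at depth $r$, with its edges in uniformly random order. We use the following standard fact (compare [7, Chapter 2]).

> The ordered balls of radius $r$ around vertices $1$ and $2$ in $G_t$ converge jointly in distribution to two independent copies of $\mathcal T$.

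To see this, ignore the order at first and explore the two balls breadth-first. While boundedly many vertices have been found, the vertex being explored has $\mathrm{Bin}\bigl(n-O(1),\,t/n+O(n^{-2})\bigr)$ new neighbours. This law tends to Poisson$(t)$. Any extra or parallel edge among the vertices found has probability $O(1/n)$. So each fixed pair of finite rooted trees appears, disjointly, with the required limiting probability, and these limits sum to $1$. Finally, given the unordered graph, the arrival times are independent and uniform on $[0,t]$. Disjoint balls therefore receive independent uniform orders.

Let $X_v$ be the degree of $v$ in $R_L^kG_t$, and let $X$ be the degree of the root in $R_L^k\mathcal T$. Since $X_v$ is a function of the ordered ball of radius $r$ around $v$, the pair $(X_1,X_2)$ converges in distribution to two independent copies of $X$. Also, $X_v$ is at most the degree of $v$ in $G_t$, whose fourth moment is bounded in $n$. Therefore
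$$\mathbb EX_1\to\mathbb EX,\qquad \operatorname{Var}X_1=O(1),\qquad \operatorname{Cov}(X_1,X_2)\to0.$$
By symmetry between the vertices,
$$\frac{|R_L^kG_t|}n=\frac1{2n}\sum_vX_v\ \longrightarrow\ a_L:=\tfrac12\mathbb EX\quad\text{in }L^2.$$

Lemma 4 now gives
$$\limsup_{n\to\infty}\ \mathbb E\,\Bigl|\frac{|R^kG_t|}n-a_L\Bigr|\le\frac kL\qquad\text{for every }L.$$
In particular, $|a_L-a_{L'}|\le k/L+k/L'$. So $a_L$ has a limit $m_k(t)$ as $L\to\infty$, and (6) follows.

### Step 3: integration

Let $k\ge1$. By (3) and (6),
$$D_k(t)/n\to d_k(t):=1-m_{k-1}(t)+m_k(t)\quad\text{in }L^1. \tag{7}$$
The function $d_k$ is nonincreasing with values in $[0,1]$, and $d_k(t)\le ke^{-t/(2k)}$ by (5). Define
$$\gamma_k:=\int_0^\infty d_k(t)\,dt<\infty. \tag{8}$$
By dominated convergence, with dominating function $2ke^{-t/(2k)}$,
$$\mathbb E\,\Bigl|\int_{I_n}\frac{D_k(t)}n\,dt-\gamma_k\Bigr|\le\int_0^\infty\mathbb E\,\Bigl|\mathbf 1_{I_n}(t)\frac{D_k(t)}n-d_k(t)\Bigr|\,dt\to0. \tag{9}$$
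It remains to check that (4) applies. By (5), $\mathbb P(D_k(t)>0)\le kne^{-t/(2k)}$ for $t\in I_n$.

*Poisson model.* Letting $t\to\infty$ shows that $D_k$ reaches $0$ almost surely. By (4) and (9), $w(T_k)\to\gamma_k$ in $L^1$. This gives both convergence in probability and convergence of the mean.

*Uniform model.* Take $t=\sqrt n$. With probability tending to $1$, the tree $T_k$ exists, satisfies (4), and uses only weights at most $n^{-1/2}$. By (9), $w(T_k)\to\gamma_k$ in probability.

*Exponential model.* Replace each uniform weight $u$ by $-\log(1-u)$. This produces the exponential model. It preserves the order of the edges, and hence the trees. Uniformly for $u\le n^{-1/2}$, it multiplies weights by $1+o(1)$. So again $w(T_k)\to\gamma_k$ in probability.

This proves Theorem 1. ∎

## 4. Bounds on the constants: proof of Theorem 2

Work in the Poisson model, and let $k\ge1$. An edge arriving just after time $t$ is rejected $k$ times only if its ends lie in the same component of $R^{k-1}G_t$. That graph has $D_k(t)+1$ components. The number of pairs within components is largest when all components but one are single vertices, so it is at most $\binom{n-D_k(t)}2$.

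Each pair receives edges at rate $1/n$, independently of the past. Hence, for $0\le a<b$,
$$\mathbb E|R^kG_b|-\mathbb E|R^kG_a|\le\frac1n\int_a^b\mathbb E\binom{n-D_k(t)}2\,dt.$$
Divide by $n$ and use (6), (7) and bounded convergence:
$$0\le m_k(b)-m_k(a)\le\frac12\int_a^b(1-d_k)^2\,dt=\frac12\int_a^b(m_{k-1}-m_k)^2\,dt. \tag{10}$$
In particular, $m_k$ is continuous. Also $m_k(0)=0$ and $m_0(t)=t/2$. Summing (7) and (8) gives
$$s_k(t):=\sum_{j=1}^k d_j(t)=k-\frac t2+m_k(t),\qquad \Gamma_k=\int_0^\infty s_k(t)\,dt. \tag{11}$$

**The bound $\Gamma_k\ge k^2$.** Both $s_k$ and $m_k$ are nonnegative. So $s_k(t)\ge(k-t/2)_+$, whose integral is $k^2$.

**The bound $\gamma_k\le2k$.** Since $(1-d_k)^2\le1-d_k$, (10) and (11) give
$$0\le s_k(b)\le k-\frac12\int_0^b d_k(t)\,dt.$$
Let $b\to\infty$.

**The bound $\Gamma_k\le k^2+\pi^2/3$.** Put $M_k(t)=\log(1+e^{t/2-k})$ and $y=e^{k-t/2}$. By Cauchy–Schwarz and $e^{-u}\ge1-u$,
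$$(M_{k-1}-M_k)^2=\Bigl(\int_0^1\frac{du}{1+ye^{-u}}\Bigr)^2\le\int_0^1\frac{du}{(1+y(1-u))^2}=\frac1{1+y}=2M_k'. \tag{12}$$

We prove $m_k\le M_k$ by induction on $k$. The case $k=0$ is clear. Suppose that $m_{k-1}\le M_{k-1}$, but $m_k(b)>M_k(b)$ for some $b$. Since $m_k(0)<M_k(0)$, there is a last $a<b$ with $m_k(a)=M_k(a)$. On $[a,b]$ we have
$$0\le m_{k-1}-m_k\le M_{k-1}-M_k.$$
Then (10) and (12) give $m_k(b)-m_k(a)\le M_k(b)-M_k(a)$, a contradiction.

Consequently,
$$s_k(t)\le\log\bigl(1+e^{k-t/2}\bigr)=(k-t/2)_++\log\bigl(1+e^{-|k-t/2|}\bigr).$$
Integrating,
$$\Gamma_k\le k^2+4\int_0^\infty\log(1+e^{-x})\,dx=k^2+\frac{\pi^2}3.$$

**The lower bound on $\gamma_k$.** With $\Gamma_0=0$,
$$\gamma_k=\Gamma_k-\Gamma_{k-1}\ge k^2-(k-1)^2-\frac{\pi^2}3=2k-1-\frac{\pi^2}3.\qquad ∎$$

**Remark.** These bounds recover (1) for every $k$. The upper bounds in (1) follow from $\gamma_j\le2j$. For $k\ge5$, the lower bound on $\gamma_k$ follows from $2\sqrt k>1+\pi^2/3$. For smaller $k$, note that $D_k$, and hence $\gamma_k$, is nondecreasing in $k$. Thus $\gamma_k\ge\Gamma_k/k\ge k$, which suffices for $k\le3$, and $\gamma_4\ge(16-\gamma_1)/3>4$.
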